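\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A radical amenable $L^p$ operator algebra}
\author{Claude}
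\date{Autonomous unpublished manuscript}

\subjclass[2020]{46H20, 47L10 (primary), 46E30, 46J45, 47B10 (secondary)}
\keywords{$L^p$ operator algebra, amenable, radical, quasinilpotent,
approximate identity, contractive idempotent, approximation property}

\begin{abstract}
Marcoux and Popov proved that every commutative amenable algebra of
Hilbert space operators is similar to a $C^*$-algebra.
We show that on $L^p$~spaces such an algebra need not have a single
character.
For every $p \in (1, \infty) \setminus \{ 2 \}$ there is a nonzero
quasinilpotent operator on $L^p ([0, 1])$ which generates an amenable
Banach algebra with a contractive approximate identity.
The amenability constant tends to $1$ as $p \to 2$.
In the other direction, a commutative amenable algebra of compact
operators on a Banach space with the approximation property is always
semisimple.
This settles, for such spaces, a problem raised by Willis.
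\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S_Intro}

A systematic study of closed algebras of operators on $L^p$~spaces was
begun by Phillips (see e.g.\ \cite{P1, P2}).
Blecher and Phillips \cite{BP} then set out to determine which parts of
the theory of nonselfadjoint operator algebras on Hilbert space remain
true for these algebras.
A basic difficulty is the absence of an adjoint when $p \neq 2$.
Many examples clearly deserve to be regarded as analogs of
$C^*$-algebras, but it is not clear which intrinsic property should
single them out.

On Hilbert space, amenability is a condition which does not mention the
adjoint and yet tends to produce one.
An amenable uniform algebra is selfadjoint \cite{Sei},
and so is a unital $1$-amenable operator algebra
\cite[Theorem 7.4.18]{BLM}.
Willis \cite{Wil} showed that a compact operator which generates an
amenable algebra is similar to a normal operator.
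After further work of Gifford \cite{Gif} and Choi \cite{Choi},
Marcoux and Popov \cite{MP} proved that every commutative amenable
operator algebra is similar to a $C^*$-algebra.
(Commutativity cannot be omitted \cite{CFO}.)
On $L^p$~spaces, Phillips \cite{P2} found that amenability characterizes
the spatial algebras, up to isomorphism, in a large class of
$L^p$~UHF algebras.
He suggested on this evidence that the amenability problem might have an
interesting $L^p$~version.

One cannot expect a commutative amenable $L^p$-operator algebra to be
isomorphic to a $C^*$-algebra.
The algebra generated by the bilateral shift on $l^p (\Z)$ and its
inverse is a counterexample.
However, that algebra is semisimple, and it embeds densely in $C (\T)$.
The real questions are therefore these:
\begin{enumerate}
\item\label{Q1}
Is every commutative amenable $L^p$-operator algebra semisimple?
\item\label{Q2}
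If such an algebra is nonzero, does it at least have a nonzero bounded
representation on a Hilbert space?
\item\label{Q3}
What happens if the algebra consists of compact operators?
\end{enumerate}

For general Banach algebras the first two questions have negative
answers.
Failure of spectral synthesis gives nonsemisimple quotients of
$l^1 (\Z)$.
Read \cite{Read1} went much further, constructing a commutative amenable
Banach algebra which is radical,
and it is observed in \cite{MP} that his algebra has no nonzero Hilbert
space representation.
These constructions do not supply an action on an $L^p$~space, and the
class of $L^p$-operator algebras is not closed under quotients \cite{GT}.
We know of no earlier example of a nonsemisimple commutative amenable
$L^p$-operator algebra with $1 < p < \infty$.
Question~(\ref{Q3}) goes back to Willis \cite{Wil}.
He pointed out that on spaces other than Hilbert space it could not even
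be shown that a nonzero compact generator of an amenable algebra is not
quasinilpotent, and that the approximation property seemed to be involved.
Loy, Read, Runde, and Willis \cite{LRRW} later studied amenable algebras
with compact multiplication, but their structure theorem assumes
semisimplicity.

We answer all three questions.
The answer to (\ref{Q1}) and (\ref{Q2}) is no for every
$p \in (1, \infty) \setminus \{ 2 \}$.
Our main result, Theorem~\ref{T_Main}, gives
\emph{a nonzero quasinilpotent operator on $L^p ([0, 1])$ which generates
an amenable algebra with a contractive approximate identity.}
The amenability constant of this algebra is at most
$\max \big( p - 1, \, \frac{1}{p - 1} \big)^2$,
so it is as close to $1$ as we like when $p$ is close to~$2$.
The algebra also remembers the exponent, up to conjugation.
It has a nonzero bounded representation on a quotient of a subspace of an
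$L^r$~space exactly when
$\big| \frac{1}{r} - \frac{1}{2} \big|
 \geq \big| \frac{1}{p} - \frac{1}{2} \big|$.

For compact operators the situation is reversed.
Theorem~\ref{T_Cpt} shows that
\emph{on a Banach space with the approximation property, every
commutative amenable algebra of compact operators is semisimple,}
and that its joint eigenvectors span its essential subspace.
This applies to all $L^p$~spaces.

The example rests on two facts.
The first comes from the observation \cite[Example 3.2]{BP} that the flip
on $l^p_2$ is not hermitian.
By taking tensor powers, we turn this into contractive convolution
operators $w$ on finite abelian groups which almost fix a unit vector,
although their spectral radii are tiny.
The second is that a path of contractions on an $L^p$~space, in which
later terms nearly act as identities on earlier ones, has an approximate
$C_0 ([0, 1))$ functional calculus whose bound depends only on~$p$.
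We call such a path a scale.
The resolvents of $w$ form a scale, and suitable infinite tensor products
of scales are again scales.
This lets us build an algebra which is locally modeled on the
$1$-amenable algebras $l^1 \big( G, C_0 ([0, 1)) \big)$, with $G$ finite.
The bound for the calculus is applied to an entire infinite product at
once, so constants do not accumulate.
The operators $w$ act on the algebra as an approximate identity of
multipliers, and this rules out characters.

Several of these ideas have precedents.
Averages of increasingly good approximate identities are central in
Read's work on positivity \cite{Read2}.
That a nilpotent operator can be close to one with a continuous
functional calculus is familiar from Herrero \cite{Her},
and spectral pathology of $L^p$ convolution operators from Zafran
\cite{Zaf}.
Our uniform bound is deduced from the theorem of Dor and Odell \cite{DO}
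on contractive idempotents.

The paper is arranged as follows.
Section~\ref{S_Back} contains general facts on convolution operators,
contractive idempotents, and generators.
Section~\ref{S_Scales} develops the calculus for scales,
and Section~\ref{S_Ex} constructs the particular scales we need.
The main theorem is proved in Section~\ref{S_Main}.
Section~\ref{S_Cpt}, whose proofs are independent of the others, treats
compact operators and closes with some questions.

Here are our conventions.
Scalars are complex.
Unless we say otherwise, $p \in (1, \infty) \setminus \{ 2 \}$ and
$\frac{1}{p} + \frac{1}{q} = 1$.

\begin{notation}\label{N_Basic}
We set $\beta = \max (p, q) - 1$.
For $r \in (1, \infty)$ we set
$\gamma (r) = \big| \frac{1}{r} - \frac{1}{2} \big|$.
If $x$ is an element of a Banach algebra, then $A_x$ is the closure of
the set of polynomials in $x$ with no constant term.
\end{notation}

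\begin{definition}\label{D_Lp}
As in \cite{BP}, an \emph{$L^p$-operator algebra} is a Banach algebra
having an isometric representation on an $L^p$~space,
a \emph{cai} is a contractive approximate identity,
and an \emph{$\mathrm{SQ}_r$ space} is a quotient of a closed subspace of
an $L^r$~space.
A commutative Banach algebra is \emph{radical} if all its elements are
quasinilpotent, equivalently, if it has no characters.
It is \emph{semisimple} if $0$ is its only quasinilpotent element.
\end{definition}

\begin{definition}\label{D_Amen}
Let $A$ be a Banach algebra, and let $\Delta \colon A \ptp A \to A$ be
the multiplication map on the projective tensor product.
An \emph{approximate diagonal} is a net $(d_{\alpha})$ in $A \ptp A$ such
that $a d_{\alpha} - d_{\alpha} a \to 0$ and
$\Delta (d_{\alpha}) a \to a$ for all $a \in A$.
Here $a (x \otimes y) = a x \otimes y$ and
$(x \otimes y) a = x \otimes y a$.
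We call $A$ \emph{$C$-amenable} if it has an approximate diagonal bounded
by~$C$.
\end{definition}

By Johnson's theorem \cite{Joh}, $A$ is amenable if and only if it is
$C$-amenable for some~$C$.
A Banach algebra is amenable if and only if its unitization is.
So, as far as amenability is concerned, it does not matter whether the
algebra generated by an operator is taken to contain the identity.

\section{Background and general facts}\label{S_Back}

\subsection{Convolution operators}\label{SS_Conv}

Let $G$ be a finite abelian group.
For $b = \sum_{g \in G} b_g g \in \C [G]$ and $r \in (1, \infty)$,
let $\| b \|_{(r)}$ be the norm of convolution by $b$ on $l^r (G)$.
Transposing, and using the automorphism $g \mapsto g^{-1}$,
we get $\| b \|_{(p)} = \| b \|_{(q)}$.
So the Riesz-Thorin theorem gives
\begin{equation}\label{Eq_RT}
\| b \|_{(r)}
 \leq \| b \|_{(p)}^{\gamma (r) / \gamma (p)} \,
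      \| b \|_{(2)}^{1 - \gamma (r) / \gamma (p)}
\qquad \text{whenever } \gamma (r) < \gamma (p).
\end{equation}

The next lemma is the usual transference argument \cite{CW, Herz},
arranged for an algebra without identity.

\begin{lemma}\label{L_Transf}
Let $X$ be a Banach space and let $A \subseteq B (X)$ be a closed
subalgebra.
Let $G$ be a finite abelian group of invertible isometries of $X$ which
commute with $A$ and satisfy $g A \subseteq A$.
Let $r \in (1, \infty)$, let $E$ be an $\mathrm{SQ}_r$ space, and let
$\pi \colon A \to B (E)$ be a bounded homomorphism.
Then for $b \in \C [G]$ and $x, y \in A$ we have
\[
\| \pi (b x y) \| \leq \| \pi \|^2 \| b \|_{(r)} \| x \| \| y \|.
\]
\end{lemma}

\begin{proof}
Convolution by $b$ has norm at most $\| b \|_{(r)}$ on $l^r (G, E)$.
Indeed, this holds by Fubini's theorem when $E$ is an $L^r$~space,
and it passes to subspaces and quotients.
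Given $\xi \in E$, define $\Xi \in l^r (G, E)$ by
$\Xi (h) = \pi (h^{-1} y) \xi$.
Then
\[
\sum_{g \in G} \pi (g x) (b * \Xi) (g)
 = \sum_{g, h \in G} b_{g h^{-1}} \pi (g h^{-1} x y) \xi
 = | G | \, \pi (b x y) \xi.
\]
By H\"older's inequality, the left side has norm at most
\[
| G |^{1 - 1 / r} \| \pi \| \| x \| \cdot \| b \|_{(r)} \cdot
 | G |^{1 / r} \| \pi \| \| y \| \| \xi \|.
\]
Divide by $| G |$.
\end{proof}

\subsection{Contractive idempotents}

For idempotents $P$ and $Q$ we write $P \leq Q$ if $P Q = Q P = P$.
The following result is due to Dor and Odell \cite{DO}, who credit it
also to Pe{\l}czy\'nski and Rosenthal.
See Doust \cite{Dou} for complex scalars.
The constant is Burkholder's \cite{Bur}.
We recall the short reduction to martingales.

\begin{proposition}\label{P_DO}
Let $0 = P_0 \leq P_1 \leq \cdots \leq P_J$ be contractive idempotents on
an $L^p$~space.
Then for all $\alpha_1, \ldots, \alpha_J \in \C$ we have
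\[
\Bigg\| \sum_{j = 1}^J \alpha_j (P_j - P_{j - 1}) \Bigg\|
 \leq \beta \max_j | \alpha_j |.
\]
\end{proposition}

\begin{proof}
We use two facts from \cite{Ando, BeLa}.
A contractive idempotent on $L^p (\mu)$ commutes with multiplication by
the characteristic function of the support of any function in its range.
If $\mu$ is finite and the idempotent fixes the constants, then it is a
conditional expectation.

Fix $\xi \in L^p (\mu)$.
Let $R_j$ be the set where $P_j \xi \neq 0$ and $P_i \xi = 0$ for all
$i < j$.
For $k \geq j$, the idempotent $P_k$ commutes with multiplication by
$1_{R_j}$ and fixes $\varphi_j = 1_{R_j} P_j \xi$.
So, for these $k$, the maps $h \mapsto P_k (h \varphi_j) / \varphi_j$ form
an increasing sequence of conditional expectations on
$L^p (R_j, | \varphi_j |^p \mu)$.
Thus $(P_k \xi / \varphi_j)_{k \geq j}$ is a martingale on this space.
Burkholder's inequality \cite{Bur} says that multiplying the differences
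of a complex martingale by scalars of absolute value at most $1$
increases its $L^p$~norm by a factor of at most~$\beta$.
Therefore
\[
\int_{R_j} \Bigg| \sum_{k = 1}^J \alpha_k (P_k - P_{k - 1}) \xi \Bigg|^p
   \, d \mu
 \leq \beta^p \max_k | \alpha_k |^p \int_{R_j} | P_J \xi |^p \, d \mu.
\]
Sum over $j$, and use $\| P_J \xi \| \leq \| \xi \|$.
\end{proof}

We need a version for contractions which are not idempotent.

\begin{lemma}\label{L_Chain}
Set $\rho = \min (p, 2)$.
There is a constant $C$, depending only on $p$, with the following
property.
Let $v_1, \ldots, v_J$ be commuting contractions on an $L^p$~space such
that $v_i v_j = v_i$ whenever $i < j$.
Then for all $c_1, \ldots, c_J \in \C$ we have
\[
\Bigg\| \sum_{j = 1}^J c_j v_j \Bigg\|
 \leq \beta \max_i \Bigg| \sum_{j = i}^J c_j \Bigg|
   + C J^{1 / \rho} \max_j | c_j |.
\]
\end{lemma}

\begin{proof}
By the mean ergodic theorem, $\frac{1}{n} \sum_{k = 1}^n v_j^k$ converges
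strongly to a contractive idempotent $P_j$ with $v_j P_j = P_j$.
All the operators $v_i$ and $P_j$ commute.
For $i < j$ we have $v_i P_j = v_i$, whence $P_i \leq P_j$.
Set $P_0 = 0$, $P_{J + 1} = 1$, and $D_j = P_j - P_{j - 1}$.
Then $v_j = P_j + D_{j + 1} v_j$, so
\[
\sum_{j = 1}^J c_j v_j
 = \sum_{i = 1}^J \Bigg( \sum_{j = i}^J c_j \Bigg) D_i
   + \sum_{j = 1}^J c_j D_{j + 1} v_j.
\]
Proposition~\ref{P_DO} takes care of the first sum on the right.
Call the second sum~$R$.
For any signs $\sigma_j \in \{ -1, 1 \}$, we have
\[
R = \Bigg( \sum_{j = 1}^J \sigma_j D_{j + 1} \Bigg)
    \Bigg( \sum_{j = 1}^J \sigma_j c_j D_{j + 1} v_j \Bigg),
\]
and the first factor has norm at most~$\beta$.
Now $L^p$~spaces have type $\rho$, say with constant~$C_0$.
Averaging over the signs gives
\[
\| R \xi \|
 \leq \beta C_0
   \Bigg( \sum_{j = 1}^J \| c_j D_{j + 1} v_j \xi \|^{\rho}
   \Bigg)^{1 / \rho}
 \leq 2 \beta C_0 J^{1 / \rho} \max_j | c_j | \, \| \xi \|.
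\]
Take $C = 2 \beta C_0$.
\end{proof}

\subsection{Generators}

For radical algebras, being singly generated is a local property.

\begin{lemma}\label{L_Gen}
Let $A$ be a separable commutative radical Banach algebra.
Suppose that for all $a, b \in A$ and $\ep > 0$ there is $y \in A$ with
$\dist (a, A_y) < \ep$ and $\dist (b, A_y) < \ep$.
Then $\{ x \in A \colon A_x = A \}$ is a dense $G_{\delta}$ subset
of~$A$.
\end{lemma}

\begin{proof}
For $b \in A$ and $\ep > 0$, the set
$O = \{ x \in A \colon \dist (b, A_x) < \ep \}$ is open.
By separability and Baire's theorem, it suffices to show that $O$ is
dense.

Let $a \in A$ and let $\eta \in (0, \ep)$.
Choose $y \in A$, and a polynomial $Q$ with $Q (0) = 0$, such that
$\| Q (y) - a \| < \eta$ and $\dist (b, A_y) < \eta$.
After a small change in $Q$, we may assume that $Q' (0) \neq 0$.
Then $Q$ has a holomorphic inverse $\psi$ near $0$, with $\psi (0) = 0$.
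Set $x = Q (y)$.
Since $x$ and $y$ both have spectrum $\{ 0 \}$, the holomorphic functional
calculus gives $y = \psi (x)$, and the Taylor series of $\psi$ converges
at~$x$.
So $A_y \subseteq A_x$.
Thus $x \in O$ and $\| x - a \| < \eta$.
\end{proof}

\section{Scales}\label{S_Scales}

Throughout this section, $X$ is a fixed $L^p$~space and $G$ is a fixed
finite abelian group of invertible isometries of~$X$.
Integrals of operator valued functions are taken in the strong sense.

\begin{definition}\label{D_Scale}
Let $\delta > 0$.
A \emph{$\delta$-scale} is a strongly continuous function
$U \colon [0, 1] \to B (X)$ whose values are commuting contractions and
which satisfies
\[
\| U (s) U (t) - U (s) \| \leq \delta
\qquad \text{whenever } t \geq s + \delta.
\]
It is a \emph{$\delta$-scale for $G$} if its values also commute
with~$G$.
\end{definition}

A $\delta$-scale is a $\delta'$-scale for every $\delta' \geq \delta$.
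(The term is unrelated to the scaled algebras of \cite{BP}.)

\begin{notation}\label{N_Phi}
For a continuous function $F = \sum_{g \in G} f_g g$ from $[0, 1]$ to
$\C [G]$, set
\[
\| F \|_G = \sum_{g \in G} \| f_g \|_{\infty}
\qquad \text{and} \qquad
\| F \|_{\infty} = \sup_{t \in [0, 1]} \| F (t) \|_{B (X)}.
\]
Both are submultiplicative for the pointwise product.
Let $\D (G)$ be the algebra of $C^1$ functions
$F \colon [0, 1] \to \C [G]$ with $F (1) = 0$.
If $U$ is a $\delta$-scale for $G$, define a linear map
$\Phi_U \colon \D (G) \to B (X)$ by
\[
\Phi_U (F) = - \int_0^1 F' (t) U (t) \, d t.
\]
Clearly $\| \Phi_U (F) \| \leq \| F' \|_{\infty}$.
\end{notation}

The next two lemmas say that, as $\delta \to 0$, the map $\Phi_U$ behaves
like a homomorphism of norm at most $\beta$ for $\| \cdot \|_G$.

\begin{lemma}\label{L_Mult}
Let $U$ be a $\delta$-scale for $G$, and let $F, H \in \D (G)$.
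Then
\[
\| \Phi_U (F) \Phi_U (H) - \Phi_U (F H) \|
 \leq 5 \delta \| F' \|_{\infty} \| H' \|_{\infty}.
\]
\end{lemma}

\begin{proof}
Splitting the square along its diagonal, and using $F (1) = H (1) = 0$,
we get
\begin{align*}
\int_0^1 \!\! \int_0^1 F' (s) H' (t) U (\min (s, t)) \, d s \, d t
& = - \int_0^1 (F' H + F H') (t) U (t) \, d t
\\
& = \Phi_U (F H).
\end{align*}
The same double integral with $U (s) U (t)$ in place of
$U (\min (s, t))$ is $\Phi_U (F) \Phi_U (H)$.
These two operators differ in norm by at most $\delta$ when
$| s - t | \geq \delta$.
They differ by at most $2$ on the rest of the square, which has area at
most $2 \delta$.
\end{proof}

\begin{lemma}\label{L_Bound}
Let $F \in \D (G)$ and let $\ep > 0$.
There is $\delta > 0$ such that every $\delta$-scale $U$ for $G$
satisfies $\| \Phi_U (F) \| \leq \beta \| F \|_G + \ep$.
\end{lemma}

\begin{proof}
Since $\Phi_U (F) = \sum_g \Phi_U (f_g) g$, we may assume that $F$ is a
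scalar function~$f$.
Let $\omega$ be the modulus of continuity of $f'$.
With $C$ and $\rho$ as in Lemma~\ref{L_Chain}, choose $J$ so large that
\[
\ep_0 = \omega (1 / J) + C J^{1 / \rho - 1} \| f' \|_{\infty}
\]
is less than~$\ep$.
For $j = 1, \ldots, J$ set
$c_j = f \big( \frac{j - 1}{J} \big) - f \big( \frac{j}{J} \big)$.
Then $| c_j | \leq \| f' \|_{\infty} / J$ and
$\sum_{j = i}^J c_j = f \big( \frac{i - 1}{J} \big)$.

Suppose that the conclusion fails.
Then for each $m \in \N$ there is a $\frac{1}{m}$-scale $U_m$ with
$\| \Phi_{U_m} (f) \| > \beta \| f \|_{\infty} + \ep$.
Set
\[
v_{j, m} = J \int_{(j - 1) / J}^{j / J} U_m (t) \, d t.
\]
For fixed $m$ these are commuting contractions.
Since $- J c_j$ is the mean of $f'$ over the $j$-th interval, we have
\begin{equation}\label{Eq_Riemann}
\Bigg\| \Phi_{U_m} (f) - \sum_{j = 1}^J c_j v_{j, m} \Bigg\|
 \leq \omega (1 / J).
\end{equation}
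Let $i < j$.
Among the pairs $(s, t)$ with $s$ in the $i$-th interval and $t$ in the
$j$-th, those with $t < s + \frac{1}{m}$ make up a proportion of at most
$J / m$.
Hence $\| v_{i, m} v_{j, m} - v_{i, m} \| \leq (1 + 2 J) / m$.

Let $\mathcal{U}$ be a free ultrafilter on $\N$.
The ultrapower $X_{\mathcal{U}}$ is an $L^p$~space
\cite[Theorem 3.3]{Hei}.
The sequences $(v_{j, m})_m$ define operators $v_j$ on $X_{\mathcal{U}}$
to which Lemma~\ref{L_Chain} applies.
That lemma and (\ref{Eq_Riemann}) give
\[
\lim_{m \to \mathcal{U}} \| \Phi_{U_m} (f) \|
 \leq \omega (1 / J) + \Bigg\| \sum_{j = 1}^J c_j v_j \Bigg\|
 \leq \beta \| f \|_{\infty} + \ep_0,
\]
which is a contradiction.
\end{proof}

We can now transport approximate diagonals and generators from $\D (G)$
to $B (X)$.

\begin{proposition}\label{P_Local}
Let $S \subseteq \D (G)$ be finite and let $\ep > 0$.
There is $\delta > 0$ such that the following hold whenever $U$ is a
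$\delta$-scale for $G$ and $A \subseteq B (X)$ is a closed subalgebra
containing $\Phi_U (\D (G))$.
\begin{enumerate}
\item\label{P_Local_1}
There is $d \in A \ptp A$ with $\| d \| \leq \beta^2 + \ep$ such that
$\| a d - d a \| < \ep$ and $\| \Delta (d) a - a \| < \ep$ for all
$a \in \Phi_U (S)$.
\item\label{P_Local_2}
There is $y \in A$ such that $\dist (a, A_y) < \ep$ for all
$a \in \Phi_U (S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Phi = \Phi_U$.
All functions below are chosen before $\delta$, and $o (1)$ denotes a
term whose norm tends to $0$ with $\delta$, uniformly in $U$ and~$A$.
Give the algebraic tensor product $\D (G) \otimes \D (G)$ the projective
norm coming from $\| \cdot \|_G$.
Lemma~\ref{L_Bound} implies that, for each fixed $m$ in this space,
\begin{equation}\label{Eq_Tensor}
\| (\Phi \otimes \Phi) (m) \|_{A \ptp A} \leq \beta^2 \| m \| + o (1).
\end{equation}
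Set $\eta = \ep / (4 \beta^2)$, and note that $\beta \geq 1$.

We prove~(\ref{P_Local_1}).
Choose a $C^1$ function $\varphi \colon [0, 1] \to [0, 1]$ with
$\varphi (1) = 0$ and $\| \varphi^2 F - F \|_G < \eta$ for all $F \in S$.
Let $z$ be the function $z (t) = e^{i t}$.
For $K \in \N$ consider
\[
m = \frac{1}{(2 K + 1) | G |} \sum_{k = - K}^{K} \sum_{g \in G}
   \varphi z^k g \otimes \varphi z^{- k} g^{-1}.
\]
Then $\| m \| \leq 1$ and $\Delta (m) = \varphi^2$.
For $l \in \Z$ and $h \in G$, all but at most $2 | l | | G |$ terms
cancel in $(z^l h) m - m (z^l h)$.
So this element has norm at most $2 | l | / (2 K + 1)$.

For each $F \in S$, the Stone-Weierstrass theorem gives a linear
combination $M_F$ of the functions $z^l h$ with
$\| F - M_F \|_G < \eta$.
Fix $K$ so large that $\| M_F m - m M_F \| < \eta$ for all $F \in S$.
Multiplication by $F - M_F$ maps $\D (G)$ to itself and has norm less
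than~$\eta$.
Hence $\| F m - m F \| < 3 \eta$ for all $F \in S$.

Set $d = (\Phi \otimes \Phi) (m)$.
By (\ref{Eq_Tensor}), $\| d \| \leq \beta^2 + o (1)$.
Apply Lemma~\ref{L_Mult} to the finitely many terms of $m$, recalling
that $\| \Phi (H) \| \leq \| H' \|_{\infty}$ regardless of~$U$.
For $F \in S$ we get
\begin{align*}
\Phi (F) d - d \Phi (F) & = (\Phi \otimes \Phi) (F m - m F) + o (1),
\\
\Delta (d) \Phi (F) - \Phi (F) & = \Phi (\varphi^2 F - F) + o (1).
\end{align*}
These have norms at most $3 \beta^2 \eta + o (1)$ and
$\beta \eta + o (1)$.
So (\ref{P_Local_1}) holds for small~$\delta$.

We prove~(\ref{P_Local_2}).
Choose distinct numbers $\omega_{\chi} \in \T$, indexed by the characters
$\chi$ of~$G$.
Let $Y \in \D (G)$ be determined by
$\chi (Y (t)) = (1 - t) \omega_{\chi}$ for all $\chi$ and~$t$.
Let $\Sigma \subseteq \C$ be the union of the segments from $0$ to the
points $\omega_{\chi}$.
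For $F \in S$, the formula
$h ( (1 - t) \omega_{\chi}) = \chi (F (t))$ defines a continuous function
$h$ on $\Sigma$ with $h (0) = 0$.
Since $\Sigma$ has empty interior and connected complement, Lavrentiev's
theorem gives a polynomial $Q$ with $Q (0) = 0$ and
$| Q - h | < \eta / | G |$ on~$\Sigma$.
Fourier inversion on $G$ gives $\| Q (Y) - F \|_G < \eta$.

Set $y = \Phi (Y)$.
Repeated use of Lemma~\ref{L_Mult} shows that
$Q (y) = \Phi (Q (Y)) + o (1)$.
So $\| Q (y) - \Phi (F) \| \leq \beta \eta + o (1)$ by
Lemma~\ref{L_Bound}, and (\ref{P_Local_2}) holds for small~$\delta$.
\end{proof}

\section{Examples of scales}\label{S_Ex}

This section contains the one step of the construction which is false for
$p = 2$.

\begin{example}\label{E_Flip}
Let $\sigma$ be the isometry of $l^p_2$ which exchanges the two
coordinates.
For a unit vector $\xi \in l^p_2$, let $\xi^*$ be its norming functional,
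with coordinates $\overline{\xi_k} | \xi_k |^{p - 2}$
(taken to be $0$ if $\xi_k = 0$).
If $\xi = (a, i b)$ with $a, b > 0$, then
\[
\langle i \sigma \xi, \xi^* \rangle = a b (b^{p - 2} - a^{p - 2}).
\]
Since $p \neq 2$, this is strictly positive for suitable $a$ and~$b$.
Choose a unit vector $\zeta = (\zeta_0, \zeta_1)$ which maximizes
$\Re \langle i \sigma \zeta, \zeta^* \rangle$, and set
\[
c = \langle i \sigma \zeta, \zeta^* \rangle,
\qquad
\kappa = \Re (c) > 0,
\qquad
N = c \cdot 1 - i \sigma.
\]
Both coordinates of $\zeta$ are nonzero, because $c \neq 0$.

The operator $N$ is accretive on $l^p_2$, by the choice of~$\zeta$.
Also $\sigma$ is selfadjoint on $l^2_2$, and
$\langle N \zeta, \zeta^* \rangle = 0$.
These three facts give, for $\tau \geq 0$,
\begin{equation}\label{Eq_Semigroup}
\| e^{- \tau N} \|_{B (l^p_2)} \leq 1,
\quad
\| e^{- \tau N} \|_{B (l^2_2)} = e^{- \kappa \tau},
\quad
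\langle e^{- \tau N} \zeta, \zeta^* \rangle = 1 + O (\tau^2).
\end{equation}
\end{example}

We form the infinite tensor product of copies of $l^p_2$ along~$\zeta$.

\begin{notation}\label{N_X}
Let $\mu$ be the probability measure on $\{ 0, 1 \}$ with
$\mu (\{ k \}) = | \zeta_k |^p$.
Identify $L^p (\mu)$ isometrically with $l^p_2$ via
$h \mapsto (h (0) \zeta_0, h (1) \zeta_1)$.
Then $\zeta$ becomes the constant function $\one$, and $\zeta^*$ becomes
integration.
Let $\nu = \mu^{\N}$ and let $X = L^p (\{ 0, 1 \}^{\N}, \nu)$.
Since $\nu$ has no atoms, $X$ is isometrically isomorphic to
$L^p ([0, 1])$.

Let $\sigma_j, N_j \in B (X)$ be $\sigma$ and $N$ acting in the $j$-th
variable.
For a finite set $I \subseteq \N$, let $G_I \cong (\Z / 2 \Z)^I$ be the
group of isometries generated by the $\sigma_j$ with $j \in I$.
\end{notation}

On the tensor factor of $X$ belonging to $I$, the group $G_I$ acts by its
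regular representation.
So every $b \in \C [G_I]$ satisfies $\| b \|_{B (X)} = \| b \|_{(p)}$.
Moreover, if $\xi \in X$ depends only on variables outside $I$, then
$b \xi$ is the pointwise product of $b \one$ and $\xi$, whence
\begin{equation}\label{Eq_Indep}
\| b \xi - \xi \| = \| b \one - \one \| \, \| \xi \|.
\end{equation}

\begin{lemma}\label{L_w}
Let $\ep > 0$.
For every sufficiently large finite set $I \subseteq \N$, there is
$w \in \C [G_I]$ such that
\[
\| w \|_{(p)} \leq 1,
\qquad
\| w \|_{(2)} \leq \ep,
\qquad \text{and} \qquad
\| w \one - \one \| \leq \ep.
\]
\end{lemma}

\begin{proof}
Let $n = | I |$, let $\tau = n^{- 3 / 4}$, and set
$w = \prod_{j \in I} e^{- \tau N_j}$.
By (\ref{Eq_Semigroup}) we have $\| w \|_{(p)} \leq 1$ and, as
$n \to \infty$,
\[
\| w \|_{(2)} = \exp (- \kappa n^{1 / 4}) \to 0
\qquad \text{and} \qquad
\int w \one \, d \nu = \big( 1 + O (n^{- 3 / 2}) \big)^n \to 1.
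\]
Thus $\| w \one \| \leq 1$ and $\| w \one + \one \| \to 2$.
Since $X$ is uniformly convex, $\| w \one - \one \| \to 0$.
\end{proof}

\begin{lemma}\label{L_u}
Let $\ep \in (0, 1)$.
For every sufficiently large finite set $I \subseteq \N$, there are
$w \in \C [G_I]$ and a norm continuous $\ep$-scale
$u \colon [0, 1] \to \C [G_I]$ such that:
\begin{enumerate}
\item\label{L_u_1}
$\| w \|_{(p)} \leq 1$ and $\| w \|_{(2)} \leq \ep$.
\item\label{L_u_2}
$\| w u (t) - u (t) \| \leq \ep$ for all $t \in [0, 1]$.
\item\label{L_u_3}
$\| u (t) \one - \one \| \leq \ep$ for all $t \in [0, 1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L > 1$ with $2 L^{- \ep} \leq \ep$, and set
$\lambda_t = \frac{\ep}{2} L^{t - 1}$ for $t \in [0, 1]$.
Take $w$ from Lemma~\ref{L_w}, applied with $\ep \lambda_0$ in place
of~$\ep$.
Then (\ref{L_u_1}) holds.
Define
\[
u (t) = \lambda_t (\lambda_t + 1 - w)^{-1}
 = \frac{\lambda_t}{1 + \lambda_t}
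    \sum_{k = 0}^{\infty} \frac{w^k}{(1 + \lambda_t)^k}.
\]
This is a norm continuous path of contractions in $\C [G_I]$, and
\begin{equation}\label{Eq_Res}
(1 - w) u (t) = \lambda_t (1 - u (t)).
\end{equation}
Therefore $\| (1 - w) u (t) \| \leq 2 \lambda_t \leq \ep$, which
is~(\ref{L_u_2}).
Reading (\ref{Eq_Res}) in the other direction gives
$\| \one - u (t) \one \| \leq \lambda_t^{-1} \| \one - w \one \|
 \leq \ep$,
which is~(\ref{L_u_3}).
Finally, if $t \geq s + \ep$ then
\[
\| u (s) (1 - u (t)) \|
 = \lambda_t^{-1} \| (1 - w) u (s) u (t) \|
 \leq 2 \lambda_s / \lambda_t
 \leq 2 L^{- \ep}
 \leq \ep.
\]
So $u$ is an $\ep$-scale.
\end{proof}

\section{Radical amenable algebras}\label{S_Main}

\begin{theorem}\label{T_Main}
Let $p \in (1, \infty) \setminus \{ 2 \}$, let
$\frac{1}{p} + \frac{1}{q} = 1$, and let $\beta = \max (p, q) - 1$.
There is a nonzero closed commutative subalgebra
$A \subseteq B (L^p ([0, 1]))$ such that:
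\begin{enumerate}
\item\label{M_Amen}
$A$ is $\beta^2$-amenable.
\item\label{M_cai}
$A$ has a sequential cai which converges strongly to the identity
operator.
\item\label{M_Rep}
For $r \in (1, \infty)$, the algebra $A$ has a nonzero bounded
representation on an $\mathrm{SQ}_r$ space if and only if
$\big| \frac{1}{r} - \frac{1}{2} \big|
 \geq \big| \frac{1}{p} - \frac{1}{2} \big|$.
In particular, it has no nonzero bounded representation on a Hilbert
space.
\item\label{M_Rad}
$A$ is radical.
\item\label{M_Gen}
$A = A_T$ for all $T$ in a dense $G_{\delta}$ subset of~$A$.
\end{enumerate}
\end{theorem}

We first carry out the construction, on the space $X$ of
Notation~\ref{N_X}.

\subsection{The construction}\label{SS_Constr}

We choose numbers $\ep_k$, consecutive nonempty finite intervals
$I_1, I_2, \ldots$ which partition $\N$, and elements $w_k$ and scales
$u_k$ as in Lemma~\ref{L_u} for $\ep_k$ and~$I_k$.
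Start with $\ep_0 = 1$.
Let $n \geq 0$, and suppose that the choices have been made for
$1 \leq k \leq n$.

Set $\Gamma_n = G_{I_1 \cup \cdots \cup I_n}$, so that $\Gamma_0$ is
trivial.
Fix a sequence $(F_{n, j})_{j \geq 0}$ which is dense in
$\D (\Gamma_n)$ for the norm $F \mapsto \| F' \|_{\infty}$.
For $m \leq n$ define
$\theta_{n, m} \colon \D (\Gamma_m) \to \D (\Gamma_n)$ by
\[
\theta_{n, m} (F) (t)
 = - \int_t^1 F' (s) u_{m + 1} (s) u_{m + 2} (s) \cdots u_n (s) \, d s.
\]
(Thus $\theta_{n, n}$ is the identity map.)
Set
\[
S_n = \{ \theta_{n, m} (F_{m, j}) \colon 0 \leq m, j \leq n \}.
\]
Choose $\ep_{n + 1} \in (0, \ep_n / 2]$ so small that the number
$\delta_n = 2 \ep_{n + 1}$ has the following two properties.
\begin{enumerate}
\item[(a)]
It can serve as $\delta$ in Proposition~\ref{P_Local}, for the group
$\Gamma_n$, the set $S_n$, and the tolerance~$2^{- n}$.
\item[(b)]
$5 \delta_n \| F' \|_{\infty} \| H' \|_{\infty} \leq 2^{- n}$ for all
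$F, H \in S_n$.
\end{enumerate}
Now obtain $I_{n + 1}$, $w_{n + 1}$, and $u_{n + 1}$ from
Lemma~\ref{L_u}.
This completes the recursion.
Note that $\sum_{k > n} \ep_k \leq \delta_n \leq 2^{- n}$.

\begin{lemma}\label{L_Tail}
For $n \geq 0$ and $t \in [0, 1]$, the product
$U_n (t) = \prod_{k > n} u_k (t)$ converges strongly, and $U_n$ is a
$\delta_n$-scale for~$\Gamma_n$.
If $\xi \in X$ depends only on the variables in
$I_1 \cup \cdots \cup I_n$, then
$\| U_n (t) \xi - \xi \| \leq \delta_n \| \xi \|$.
\end{lemma}

\begin{proof}
Suppose that $l \geq n$ and that $\xi$ depends only on the variables in
$I_1 \cup \cdots \cup I_l$.
For $k \geq l$, the function
$\xi_k (t) = u_{n + 1} (t) \cdots u_k (t) \xi$ depends only on the
variables in $I_1 \cup \cdots \cup I_k$.
By (\ref{Eq_Indep}) and Lemma \ref{L_u}~(\ref{L_u_3}),
\[
\| \xi_{k + 1} (t) - \xi_k (t) \| \leq \ep_{k + 1} \| \xi \|.
\]
So $\xi_k (t)$ converges, uniformly in~$t$.
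Such vectors $\xi$ are dense in $X$, and the partial products are
contractions.
Hence $U_n (t)$ exists, is a contraction, and is strongly continuous
in~$t$.
Taking $l = n$ gives the last assertion.

The operators $U_n (t)$ are bounded strong limits of polynomials in the
$\sigma_j$, so they commute with each other and with every~$\sigma_j$.
If $t \geq s + \delta_n$, then telescoping the partial products gives
\[
\| U_n (s) U_n (t) - U_n (s) \|
 \leq \sum_{k > n} \| u_k (s) u_k (t) - u_k (s) \|
 \leq \delta_n.
\qedhere
\]
\end{proof}

Write $\Phi_n = \Phi_{U_n} \colon \D (\Gamma_n) \to B (X)$.
For $m \leq n$ we have
\begin{equation}\label{Eq_Factor}
U_m (t) = u_{m + 1} (t) \cdots u_n (t) U_n (t),
\end{equation}
and therefore $\Phi_n \circ \theta_{n, m} = \Phi_m$.
So the linear spaces $\Phi_n (\D (\Gamma_n))$ increase with~$n$.
We define
\[
A = \overline{ \bigcup_{n \geq 0} \Phi_n (\D (\Gamma_n)) }
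 \subseteq B (X),
\]
the closure being taken in norm.
The finite sets
\[
\Omega_n = \Phi_n (S_n) = \{ \Phi_m (F_{m, j}) \colon 0 \leq m, j \leq n \}
\]
also increase with $n$, and their union is dense in~$A$.

\subsection{Properties of the algebra}

\begin{proof}[Proof of Theorem~{\rm \ref{T_Main}}]
The elements of $A$ commute.
Let $a, b \in \Omega_m$.
For every $n \geq m$, Lemma~\ref{L_Mult} and condition~(b) show that
$a b$ is within $2^{- n}$ of $\Phi_n (\D (\Gamma_n))$.
So $a b \in A$.
By density, $A$ is an algebra.

We prove~(\ref{M_Amen}).
By condition~(a), Lemma~\ref{L_Tail}, and
Proposition \ref{P_Local}~(\ref{P_Local_1}), there are
$d_n \in A \ptp A$ with $\| d_n \| \leq \beta^2 + 2^{- n}$ such that
\[
\| a d_n - d_n a \| < 2^{- n}
\qquad \text{and} \qquad
\| \Delta (d_n) a - a \| < 2^{- n}
\]
for all $a \in \Omega_n$.
Since $(d_n)$ is bounded and $\bigcup_n \Omega_n$ is dense, $(d_n)$ is an
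approximate diagonal.
It remains one after $d_n$ is multiplied by
$\beta^2 / (\beta^2 + 2^{- n})$.

We prove~(\ref{M_cai}).
Let $e_n \in A$ be the image under $\Phi_n$ of the scalar function
$1 - t^{n + 1}$, that is,
\[
e_n = \int_0^1 (n + 1) t^n U_n (t) \, d t.
\]
This is an average of contractions, so $\| e_n \| \leq 1$.
By Lemma~\ref{L_Tail}, $e_n \to 1$ strongly.
In particular, $A \neq 0$.
Fix $m$.
For $n \geq m$ and $s \in [0, 1)$, equation (\ref{Eq_Factor}) and the
definition of a scale give
\[
\| e_n U_m (s) - U_m (s) \|
 \leq \| e_n U_n (s) - U_n (s) \|
 \leq \delta_n + 2 \min (1, s + \delta_n)^{n + 1}.
\]
The right side is at most $3$ and tends to $0$ as $n \to \infty$.
By dominated convergence, $\| e_n \Phi_m (F) - \Phi_m (F) \| \to 0$ for
all $F \in \D (\Gamma_m)$.
So $(e_n)$ is a cai for~$A$.

We prove~(\ref{M_Rep}).
If $g \in \Gamma_k$, $n \geq k$, and $F \in \D (\Gamma_n)$, then
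$g \Phi_n (F) = \Phi_n (g F)$.
So $g A \subseteq A$, and in particular $w_k A \subseteq A$.
For $k > m$, the operator $U_m (t)$ is the product of $u_k (t)$ and a
contraction.
Lemma \ref{L_u}~(\ref{L_u_2}) therefore gives
\[
\| w_k \Phi_m (F) - \Phi_m (F) \| \leq \ep_k \| F' \|_{\infty}
\]
for $F \in \D (\Gamma_m)$.
Since $\| w_k \| \leq 1$, it follows that
\begin{equation}\label{Eq_wk}
\lim_{k \to \infty} \| w_k a - a \| = 0
\qquad \text{for all } a \in A.
\end{equation}

Suppose that $\gamma (r) < \gamma (p)$, and let $\pi$ be a bounded
representation of $A$ on an $\mathrm{SQ}_r$ space.
By (\ref{Eq_RT}) and Lemma \ref{L_u}~(\ref{L_u_1}), we have
$\| w_k \|_{(r)} \to 0$.
For $x, y \in A$, (\ref{Eq_wk}) and Lemma~\ref{L_Transf} now give
\[
\| \pi (x y) \| = \lim_{k \to \infty} \| \pi (w_k x y) \| = 0.
\]
Products are dense in $A$ by~(\ref{M_cai}), so $\pi = 0$.

Suppose instead that $\gamma (r) \geq \gamma (p)$.
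Then one of $p$ and $q$, call it $p_0$, lies in the closed interval with
endpoints $r$ and~$2$.
It is classical (see e.g.\ \cite{Herz}) that $L^{p_0} ([0, 1])$ is a
subspace of an $L^r$~space if $r < 2$, and hence by duality a quotient of
one if $r > 2$.
Now $A$ acts faithfully on $L^p ([0, 1])$.
Being commutative, it also acts faithfully on $L^q ([0, 1])$ by
transposes.
This finishes the proof of~(\ref{M_Rep}).

Part~(\ref{M_Rad}) follows from~(\ref{M_Rep}), because a character is a
nonzero bounded representation on the Hilbert space~$\C$.

We prove~(\ref{M_Gen}).
By condition~(a) and Proposition \ref{P_Local}~(\ref{P_Local_2}), for
each $n$ there is $y \in A$ such that $\dist (a, A_y) < 2^{- n}$ for all
$a \in \Omega_n$.
Since $A$ is separable and radical, Lemma~\ref{L_Gen} applies.
\end{proof}

\begin{corollary}\label{C_Two}
Let $p \in (1, \infty)$.
The following are equivalent:
\begin{enumerate}
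\item\label{C_Two_1}
$p = 2$.
\item\label{C_Two_2}
Every commutative amenable $L^p$-operator algebra is semisimple.
\item\label{C_Two_3}
Every nonzero commutative amenable $L^p$-operator algebra has a
character.
\item\label{C_Two_4}
No nonzero quasinilpotent operator on $L^p ([0, 1])$ generates an
amenable algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
That (\ref{C_Two_1}) implies (\ref{C_Two_2}) follows from the theorem of
Marcoux and Popov \cite{MP}.
Clearly (\ref{C_Two_2}) implies (\ref{C_Two_3}), and (\ref{C_Two_3})
implies~(\ref{C_Two_4}).
Theorem~\ref{T_Main} shows that (\ref{C_Two_4}) implies~(\ref{C_Two_1}).
\end{proof}

An idempotent $e$ is \emph{bicontractive} if $e$ and $1 - e$ are both
contractions.
On Hilbert space, commuting bicontractive idempotents generate a
commutative von Neumann algebra.
Blecher and Phillips \cite[Section 3]{BP} showed that on $L^p$~spaces
such idempotents have poor lattice properties.
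Our construction shows how badly the algebra they generate can behave.

\begin{corollary}\label{C_Dual}
Let $p \in (1, \infty) \setminus \{ 2 \}$.
There is a sequence of commuting bicontractive idempotents on
$L^p ([0, 1])$ such that the unital weak* closed algebra $M$ they
generate has weak* dense Jacobson radical.
\end{corollary}

\begin{proof}
Take the idempotents $\frac{1}{2} (1 + \sigma_j)$.
Bounded strong limits are weak* limits, so $A \subseteq M$.
Since $M$ is commutative and $A$ consists of quasinilpotent operators,
$A$ lies in the radical of~$M$.
For $g \in \bigcup_k \Gamma_k$ we have $g e_n \in A$ and $g e_n \to g$
strongly.
So $A$ is weak* dense in~$M$.
\end{proof}

\section{Algebras of compact operators}\label{S_Cpt}

We now show that an operator as in Theorem \ref{T_Main}~(\ref{M_Gen}) can
never be compact.
In this section $E$ is any Banach space, and $A'$ is the commutant of $A$
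in $B (E)$.

Compactness turns an approximate diagonal into an exact one.
This idea is not new; compare \cite{Wil} and the biprojectivity theorem
of \cite{LRRW}.
It produces nuclear operators in~$A'$.
The obstacle is that, outside Hilbert space, a quasinilpotent nuclear
operator may have nonzero trace.
We avoid it by working with the product of two such operators.

\begin{notation}\label{N_Nuc}
For $u = \sum_i \xi_i \otimes \eta_i \in E \ptp E^*$, let
$\widetilde{u} \in B (E)$ be the nuclear operator
$\xi \mapsto \sum_i \langle \xi, \eta_i \rangle \xi_i$.
For $R \in B (E)$, set
$\langle R, u \rangle = \sum_i \langle R \xi_i, \eta_i \rangle$.
\end{notation}

The space $E$ has the approximation property if and only if
$u \mapsto \widetilde{u}$ is injective \cite[Chapter 4]{Ryan}.
The following fact goes back to Grothendieck.

\begin{lemma}\label{L_Trace}
Let $u, v \in E \ptp E^*$.
If $\widetilde{u} \, \widetilde{v}$ is quasinilpotent, then
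$\langle \widetilde{v}, u \rangle = 0$.
\end{lemma}

\begin{proof}
Write $u = \sum_i \xi_i \otimes \eta_i$ with $\sum_i \| \xi_i \|^2$ and
$\sum_i \| \eta_i \|^2$ finite.
Define $V \colon l^2 \to E$ and $W \colon E \to l^2$ by
$V (\alpha) = \sum_i \alpha_i \xi_i$ and
$W \xi = (\langle \xi, \eta_i \rangle)_i$.
Then $\widetilde{u} = V W$.
Factor $\widetilde{v} = V_1 W_1$ in the same way.
The matrices of $W V_1$ and $W_1 V$ have square summable entries.
So $W \widetilde{v} V = (W V_1) (W_1 V)$ is a trace class operator on
$l^2$, and its trace is $\langle \widetilde{v}, u \rangle$.
It has the same nonzero spectrum as
$V W \widetilde{v} = \widetilde{u} \, \widetilde{v}$.
Now apply Lidskii's theorem.
\end{proof}

\begin{lemma}\label{L_Avg}
Let $A$ be a closed commutative amenable algebra of compact operators
on~$E$.
Let $b, c \in A$, let $\xi_0 \in E$, and let $\eta_0 \in E^*$.
Set $\xi = b \xi_0$ and $\eta = c^* \eta_0$.
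Then there is $u$ in the closed linear span in $E \ptp E^*$ of
$\{ x \xi \otimes y^* \eta \colon x, y \in A \}$ such that
$\widetilde{u} \in A'$ and
\[
\langle R, u \rangle = \langle R \xi, \eta \rangle
\qquad \text{for all } R \in A'.
\]
\end{lemma}

\begin{proof}
Define $\Lambda \colon A \ptp A \to E \ptp E^*$ by
$\Lambda (x \otimes y) = x \xi \otimes y^* \eta$.
The maps $x \mapsto x \xi = b x \xi_0$ and
$y \mapsto y^* \eta = c^* y^* \eta_0$ are compact on~$A$.
So $\Lambda$ maps the unit ball into the closed convex hull of a compact
set, and is therefore compact.
Let $(d_{\alpha})$ be a bounded approximate diagonal for~$A$.
After passing to a subnet, $\Lambda (d_{\alpha})$ converges in norm to
some~$u$.

For $a \in A$ and $d \in A \ptp A$, the commutator of $a$ with the
operator defined by $\Lambda (d)$ is the operator defined by
$\Lambda (a d - d a)$.
Hence $\widetilde{u} \in A'$.
If $R \in A'$, then
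$\langle R, \Lambda (x \otimes y) \rangle
 = \langle y R x \xi, \eta \rangle
 = \langle R x y \xi, \eta \rangle$.
So
\[
\langle R, u \rangle
 = \lim_{\alpha} \langle R \Delta (d_{\alpha}) b \xi_0, \eta \rangle
 = \langle R \xi, \eta \rangle.
\qedhere
\]
\end{proof}

\begin{theorem}\label{T_Cpt}
Let $E$ be a Banach space with the approximation property, and let $A$ be
a closed commutative amenable algebra of compact operators on~$E$.
Let $E_0$ be the closed linear span of all $\zeta \in E$ for which there
is a character $\chi$ of $A$ with $a \zeta = \chi (a) \zeta$ for all
$a \in A$.
Then:
\begin{enumerate}
\item\label{T_Cpt_1}
$E_0$ is the closed linear span of $A E$.
\item\label{T_Cpt_2}
$A$ is semisimple.
\end{enumerate}
\end{theorem}

\begin{proof}
Being amenable, $A$ has a bounded approximate identity.

We prove~(\ref{T_Cpt_1}).
Characters are nonzero, so $E_0$ lies in the closed span of $A E$.
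For the reverse inclusion, let $\eta_0 \in E^*$ vanish on $E_0$, let
$\xi_0 \in E$, and let $a \in A$.
We must show that $\langle a \xi_0, \eta_0 \rangle = 0$.

Fix $b, c \in A$, and let $v$ be the tensor which Lemma~\ref{L_Avg}
provides for $b$, $c$, $\xi_0$, and~$\eta_0$.
Since $E_0$ is invariant under $A$, all the functionals
$y^* c^* \eta_0$, for $y \in A$, vanish on~$E_0$.
So $\widetilde{v}$ vanishes on~$E_0$.
Set $v_a = (a \otimes 1) (v)$ and
\[
R = \widetilde{v_a} = a \widetilde{v} = \widetilde{v} a \in A'.
\]
A joint eigenvector of $A$ either lies in $E_0$ or is annihilated by~$A$.
In both cases it is annihilated by~$R$.

Let $u \in E \ptp E^*$ be any tensor with $\widetilde{u} \in A'$.
The operator $\widetilde{u} R$ is compact and commutes with~$A$.
If it had a nonzero eigenvalue, the corresponding eigenspace would be
finite dimensional and invariant under $A$, so it would contain a joint
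eigenvector of~$A$.
This is impossible, because $R$ annihilates such vectors.
So $\widetilde{u} R$ is quasinilpotent, and Lemma~\ref{L_Trace} gives
$\langle R, u \rangle = 0$.

Apply this to all the tensors $u$ provided by Lemma~\ref{L_Avg}.
We find that
\[
c_1 b_1 a \widetilde{v} = c_1 R b_1 = 0
\qquad \text{for all } b_1, c_1 \in A.
\]
Letting $b_1$ and $c_1$ run through an approximate identity gives
$R = 0$.
By the approximation property, $v_a = 0$.
Since $a \in A'$, we conclude that
\[
0 = \langle 1, v_a \rangle
 = \langle a, v \rangle
 = \langle c a b \xi_0, \eta_0 \rangle.
\]
Now let $b$ and $c$ run through an approximate identity.
This gives $\langle a \xi_0, \eta_0 \rangle = 0$.

For~(\ref{T_Cpt_2}), let $x \in A$ be quasinilpotent.
Then $x$ vanishes on $E_0$, so $x A = 0$ by~(\ref{T_Cpt_1}).
Since $A$ has an approximate identity, $x = 0$.
\end{proof}

\begin{corollary}\label{C_Willis}
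Let $T$ be a compact operator on a Banach space with the approximation
property, and suppose that $A_T$ is amenable.
Then the eigenvectors of $T$ for nonzero eigenvalues span a dense
subspace of $\overline{\Ran (T)}$.
In particular, if $T$ is quasinilpotent then $T = 0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T_Cpt} to $A_T$.
\end{proof}

\begin{remark}
On Hilbert space, Willis obtains an unconditional basis of eigenvectors.
This part of his theorem does not extend.
The closure of the convolution algebra $L^1 (\T)$ in $B (L^p (\T))$ is a
commutative amenable algebra of compact operators.
Its joint eigenvectors are the multiples of the exponentials, and these
do not form an unconditional basis when $p \neq 2$.
\end{remark}

Our methods leave the following questions undecided for
$p \in (1, \infty) \setminus \{ 2 \}$.
\begin{enumerate}
\item
Is every closed commutative amenable subalgebra of $B (l^p)$ semisimple?
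The infinite tensor product used here forces the measure to be nonatomic.
\item
Is every commutative $1$-amenable $L^p$-operator algebra semisimple?
Since $\beta \to 1$ as $p \to 2$, Theorem~\ref{T_Main} shows that no
constant larger than $1$ works for all~$p$.
\item
Can a nonzero commutative radical amenable $L^p$-operator algebra have a
real positive cai, in the sense of \cite{BP}?
\end{enumerate}

\section{Index}

The recurring terms and symbols are introduced in the following places.

$A_x$, $\beta$, $\gamma (r)$: \ref{N_Basic};
approximate diagonal, $C$-amenable, $\Delta$: \ref{D_Amen};
$\| b \|_{(r)}$: Subsection \ref{SS_Conv};
cai, $L^p$-operator algebra, radical, semisimple,
$\mathrm{SQ}_r$ space: \ref{D_Lp};
$\D (G)$, $\| F \|_G$, $\Phi_U$: \ref{N_Phi};
$G_I$, $\sigma_j$: \ref{N_X};
$\Gamma_n$, $\Omega_n$, $\Phi_n$, $U_n$: Subsection \ref{SS_Constr};
scale: \ref{D_Scale};
$\widetilde{u}$, $\langle R, u \rangle$: \ref{N_Nuc}.

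\end{document}
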